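\documentclass[a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,proof}

\newtheorem{define}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\BI}{{\bf BI}}
\newcommand{\LBI}{{\bf LBI}}
\newcommand{\mimp}{\mathbin{-\mkern-6mu*}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rl}[3]{\mbox{\rm #1}\ \dfrac{#2}{#3}}

\title{Undecidability via two implications:\\
the decision problem for the fragments of BI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which fragments of the logic of bunched implications, \BI, the
search for a proof can be made to terminate. The full logic has recently been
shown to be undecidable, using conjunction, disjunction, negation and
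multiplicative implication. We show that the two implications suffice, even
over a single atom, so that type inhabitation in the $\alpha\lambda$-calculus
is undecidable. Given more atoms, one occurrence of the additive implication
suffices. We then prove the converse: a set of connectives and constants
determines an undecidable fragment exactly when it contains both implications.
In the absence of the multiplicative unit, we also classify all the fragments
obtained by restricting the polarities of connectives. Finally, we show that
\BI\ without the multiplicative implication and unit is PSPACE-complete,
although its Boolean counterpart is undecidable.
\end{abstract}

\section{Introduction}

A search for a proof in the logic of bunched implications, \BI\
\cite{OP99,Pym02}, has to settle two things: how resources are divided between
the branches of the proof, and how large the proof may be allowed to grow.
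Harland and Pym \cite{HP} reduced the first to the solution of Boolean
equations. In linear logic without exponentials the second does not arise,
because every premiss is smaller than its conclusion.

\BI\ has no exponentials either, and it was long believed to be decidable
\cite{GMP05,GJ17}. Galatos, Jipsen, Knudstorp and Ramanayake \cite{GJKR} have
now shown that it is not. Their theorem covers the fragment with $\land$,
$\lor$, $\neg$ and $\mimp$, where $\neg\phi$ is $\phi\to\bot$. It does not cover
the two implications by themselves, which give the logic its name and are the
function types of the $\alpha\lambda$-calculus \cite{OH03}. We settle this
case, and every other choice of connectives as well:
\begin{quote}
\emph{A fragment of \BI\ is undecidable if and only if it contains both $\to$
and $\mimp$.}
\end{quote}

To see how the implications interact, let $\Sigma$ be the bunch
$\Delta,\,U\mimp(G\to q)$, and consider this derivation:
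\begin{equation}\label{eq:loop}
\vcenter{\hbox{$
\infer[{\rm C}]{\Sigma\vdash q}
 {\infer[\mimp{\rm L}]{\Sigma\,;\,(\Delta,\,U\mimp(G\to q))\vdash q}
   {\Delta\vdash U &
    \infer[\to{\rm L}]{\Sigma\,;\,G\to q\vdash q}
       {\Sigma\vdash G & \Sigma\,;\,q\vdash q}}}
$}}
\end{equation}
The rightmost leaf is trivial. The leftmost tests the resources $\Delta$. The
middle one still has those resources, and the formula $U\mimp(G\to q)$ too. If
the goal $G$ alters $\Delta$ and then asks for $q$ again, we have a loop with a
test. Our main task is to program a universal test and a universal loop body
with $\mimp$ alone. The difficulty is that this connective provides no explicit
means of copying a formula, discarding one, or choosing between two.

In \S\ref{sec:bunches}, we fix the calculus and its models. In
\S\ref{sec:one}, we construct the loop, and obtain undecidability for sequents
in which $\to$ occurs once and every other connective is $\mimp$
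(Theorem~\ref{thm:one}). In \S\ref{sec:atom}, we deduce that the implicational
theorems in one atom form an undecidable set (Theorem~\ref{thm:atom}).

In \S\ref{sec:pol}, we turn to decidability. The loop uses just three logical
rules, $\to$L, $\mimp$L and $\mimp$R. We show that search can be bounded when
any one of them is unavailable, with a proviso concerning the unit $I$ which
turns out to be necessary. This gives the classification
(Theorem~\ref{thm:class}). In \S\ref{sec:pspace}, we give a polynomial-space
procedure for sequents without $\mimp$ and $I$ (Theorem~\ref{thm:pspace}), and
in \S\ref{sec:general} we draw some consequences for search strategies and for
neighbouring logics. The results are collected below.

\begin{center}
\begin{tabular}{|l|l|}\hline
{\bf Sequents with} & {\bf Provability}\\ \hline\hline
only $\to$ and $\mimp$, and one atom & undecidable\\
only $\mimp$, apart from one negative $\to$ & undecidable\\
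no negative $\mimp$ & undecidable\\ \hline
no positive $\mimp$ & decidable\\
no negative $\to$ & decidable\\
no negative $\mimp$ and no negative $I$ & decidable\\ \hline
no $\mimp$, no negative $I$ and no $\emptyset_m$ & PSPACE-complete\\ \hline
\end{tabular}
\end{center}

Several of our tools have precedents. Testing a counter on an additive
side-branch is due to Lincoln, Mitchell, Scedrov and Shankar \cite{LMSS}, and
\cite{GJKR} includes a second proof for \BI\ based on and-branching counter
machines. Encodings of machines were verified in monoid models for Boolean \BI\
in \cite{BK14,LG13}; that logic was first shown undecidable in \cite{KNSS}. Our
syntactic model follows the pattern of Okada's \cite{Oka02}, and the idea of
replacing a disjunction by a common multiplicative consequence is suggested by
Pentus's work on conjoinability \cite{Pen94}.

On the decidable side, bounding the multiplicative size of bunches is a method
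from contraction-free relevant logic \cite{Gia85,Bra90}, and the decidability
of the $\to$-free fragments is essentially known (see also \cite{Koz09}). Such
measures were used in attempts on the whole of \BI\ \cite{Ram16,GJ17}. The
first two bounds of Proposition~\ref{prop:width} apply that method where it is
valid; the third needs a new invariant.

\section{Bunches and models}\label{sec:bunches}

Formul{\ae} are built from atoms and the constants $\top$, $\bot$, $I$ by
$\land$, $\lor$, $\to$, $*$ and $\mimp$. Implications associate to the right,
and $|\phi|$ counts the occurrences of atoms, constants and connectives in
$\phi$. Bunches are given by
$$\Gamma ::= \phi \mid \emptyset_m \mid \Gamma,\Gamma \mid \Gamma;\Gamma .$$
The congruence $\equiv$ makes both constructors associative and commutative,
and makes $\emptyset_m$ a unit for the comma. The notation $\Gamma(\Delta)$
distinguishes one occurrence of a sub-bunch.

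\begin{define}
The calculus \LBI\ has the following rules, where {\rm E} requires
$\Gamma\equiv\Gamma'$:
{\small
\begin{gather*}
\rl{Axiom}{}{\phi\vdash\phi}\qquad
\rl{E}{\Gamma\vdash\chi}{\Gamma'\vdash\chi}\qquad
\rl{W}{\Gamma(\Delta)\vdash\chi}{\Gamma(\Delta;\Delta')\vdash\chi}\qquad
\rl{C}{\Gamma(\Delta;\Delta)\vdash\chi}{\Gamma(\Delta)\vdash\chi}\\[1ex]
\rl{$I$L}{\Gamma(\emptyset_m)\vdash\chi}{\Gamma(I)\vdash\chi}\qquad
\rl{$I$R}{}{\emptyset_m\vdash I}\qquad
\rl{$\bot$L}{}{\Gamma(\bot)\vdash\chi}\qquad
\rl{$\top$R}{}{\Gamma\vdash\top}\\[1ex]
\rl{$\mimp$L}{\Delta\vdash\phi\quad\Gamma(\psi)\vdash\chi}
   {\Gamma(\Delta,\phi\mimp\psi)\vdash\chi}\qquad
\rl{$\mimp$R}{\Gamma,\phi\vdash\psi}{\Gamma\vdash\phi\mimp\psi}\qquad
\rl{$*$L}{\Gamma(\phi,\psi)\vdash\chi}{\Gamma(\phi*\psi)\vdash\chi}\qquad
\rl{$*$R}{\Gamma\vdash\phi\quad\Delta\vdash\psi}{\Gamma,\Delta\vdash\phi*\psi}\\[1ex]
\rl{$\to$L}{\Delta\vdash\phi\quad\Gamma(\Delta;\psi)\vdash\chi}
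   {\Gamma(\Delta;\phi\to\psi)\vdash\chi}\qquad
\rl{$\to$R}{\Gamma;\phi\vdash\psi}{\Gamma\vdash\phi\to\psi}\qquad
\rl{$\land$L}{\Gamma(\phi;\psi)\vdash\chi}{\Gamma(\phi\land\psi)\vdash\chi}\\[1ex]
\rl{$\land$R}{\Gamma\vdash\phi\quad\Gamma\vdash\psi}{\Gamma\vdash\phi\land\psi}\qquad
\rl{$\lor$L}{\Gamma(\phi)\vdash\chi\quad\Gamma(\psi)\vdash\chi}
   {\Gamma(\phi\lor\psi)\vdash\chi}\qquad
\rl{$\lor$R}{\Gamma\vdash\phi_i}{\Gamma\vdash\phi_1\lor\phi_2}
\end{gather*}}
A formula $\phi$ is a \emph{theorem} if $\top\vdash\phi$ is provable.
\end{define}

The usual presentation also has a unit $\emptyset_a$ for the semicolon, which
we read as the formula $\top$. This does not affect provability. The only usual
inference which is not immediately available passes from
$\Gamma(\Delta;\top)\vdash\chi$ to $\Gamma(\Delta)\vdash\chi$. To obtain it,
replace the leaf $\top$ by $\Delta$, together with its copies higher in the
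proof, and apply C. Since $\top$ has no left rule, every inference survives,
except that an axiom $\top\vdash\top$ may become $\top$R. Cut is admissible in
the usual presentation \cite{Pym02,Fru22}, and hence in ours, and we use it
freely to establish provability. By a \emph{proof} we always mean one without
Cut.

The succedent of a sequent is \emph{positive} and the formul{\ae} of its
antecedent are \emph{negative}. Subformul{\ae} inherit polarity, except that it
is reversed on the left of either implication. Throughout a proof, antecedents
contain only negative subformul{\ae} of the endsequent and succedents only
positive ones.

\begin{define}
A \emph{model} consists of a commutative monoid $(M,+,0)$, a preorder
$\sqsubseteq$ for which $+$ is monotone, an upward closed set $J$ with
$J+M\subseteq J$, and an upward closed set $\sem p\supseteq J$ for each atom.
We interpret $\top,\bot,\land,\lor$ by $M,J,\cap,\cup$, and put
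\begin{align*}
\sem I&=J\cup{\uparrow}0, &
\sem{\phi\to\psi}&=\{m:{\uparrow}m\cap\sem\phi\subseteq\sem\psi\},\\
\sem{\phi*\psi}&=J\cup{\uparrow}(\sem\phi+\sem\psi), &
\sem{\phi\mimp\psi}&=\{m:m+\sem\phi\subseteq\sem\psi\},
\end{align*}
where $\uparrow$ denotes upward closure. The model is \emph{discrete} if
$\sqsubseteq$ is equality and $J$ is empty.
\end{define}

Bunches are interpreted by reading comma, semicolon and $\emptyset_m$ as $*$,
$\land$ and $I$. The upward closed supersets of $J$ form a Heyting algebra with
a residuated commutative monoid, so the rules are sound: if $\Gamma\vdash\phi$
is provable, then $\sem\Gamma\subseteq\sem\phi$.

\section{One additive implication}\label{sec:one}

Call a formula \emph{pure} if it is built from atoms by $\mimp$ alone. It then
has the form $\phi_1\mimp\cdots\mimp\phi_n\mimp p$ with $n\ge0$, and the atom
$p$ is its \emph{head}. If $\Delta$ is the multiset of the $\phi_i$, we
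abbreviate this formula to $\Delta\mimp p$, taking the members of $\Delta$ in
any fixed order. We write multiset sum as $+$ or as a comma, and $\phi^n$ for
$n$ copies of $\phi$.

It is convenient to use counter machines whose zero tests are attached to
states. Let $e_1,\ldots,e_k$ be the unit vectors of $\N^k$, and let $e_0=0$.

\begin{define}
A \emph{machine} with $k\ge1$ counters has a finite set $Q$ of states, among
them $s_0$ and $f$; a set $\Lambda_s\subseteq\{1,\ldots,k\}$ for each state
$s$; and $m\ge1$ \emph{instructions} $(s,i,j,s')$, where $s,s'\in Q$ and
$0\le i,j\le k$. Such an instruction applies to a configuration
$(s,\vec n)\in Q\times\N^k$ when $\vec n\ge e_i$, and leads to
$(s',\vec n-e_i+e_j)$.

A configuration $(s,\vec n)$ is \emph{legal} if $n_i=0$ for every counter
$i\notin\Lambda_s$. It is \emph{accepted} if it begins a finite run, consisting
entirely of legal configurations, which ends in state $f$.
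\end{define}

Counter $i$ is tested for zero by passing through a state $s$ for which
$\Lambda_s$ omits just $i$. By the universality of counter machines
\cite{Min67}, for every recursively enumerable $S\subseteq\N$ there is
therefore a machine which accepts $(s_0,ne_1)$ exactly when $n\in S$. Fix a
machine.

\medskip\noindent{\bf Configurations as graphs.}
A \emph{graph} is a finite multiset of directed edges on the disjoint union
$V$ of $Q$ and $\{0,\ldots,k\}$. It is a \emph{trail from $v$ to $w$} if all its
edges, with their multiplicities, can be arranged as a walk from $v$ to $w$.
The empty graph is a trail from each vertex to itself.

Let $\ell_i$ be the loop at vertex $i$. For each state $s$, let $C_s$ consist
of a simple cycle through the vertices $\{0,s\}\cup\Lambda_s$, with enough
copies of $\ell_0$ to make $k+2$ edges. A \emph{graph for} $(s,\vec n)$ is any
graph
$$H=C_s+\ell_0^{\,n_0}+\ell_1^{\,n_1}+\cdots+\ell_k^{\,n_k}
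\qquad(n_0\in\N\mbox{ arbitrary}).$$

For example, let $k=1$. If $\Lambda_s=\{1\}$, then $C_s$ is a triangle through
$0$, $s$ and $1$, and a walk around it can take in any number of loops at $1$.
If $\Lambda_s$ is empty, then $C_s$ misses vertex $1$, and a single loop there
disconnects the graph.

For an instruction $\iota=(s,i,j,s')$, put $X_\iota=C_s+\ell_i$ and
$Y_\iota=C_{s'}+\ell_j$. Let $Z$ be the sum of all the $X_\iota$ and a cycle
through the whole of $V$. If $H$ is a graph for $(s,\vec n)$, we have the
following.
\begin{itemize}
\item[(G1)] $H$ is a trail from $0$ to $0$ iff $(s,\vec n)$ is legal. It is a
trail from $f$ to $f$ iff $(s,\vec n)$ is legal and $s=f$.
\item[(G2)] $X_\iota$ is contained in $H+\ell_0$ iff $\iota$ applies to
$(s,\vec n)$. In that case $H+\ell_0-X_\iota+Y_\iota$ is a graph for the
resulting configuration.
\item[(G3)] $Z-X_\iota+Y_\iota$ is a trail from $0$ to $0$ with $|Z|$ edges.
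\end{itemize}
The first two are immediate, since $s$ is the only state incident with an edge
of $H$. For the third, $|X_\iota|=|Y_\iota|$, the graph contains a cycle through
every vertex, and in-degree equals out-degree everywhere, so Euler's theorem
applies.

\medskip\noindent{\bf Graphs as formul{\ae}.}
Take distinct atoms $a,u,q,r,t$, and $p_v$ for $v\in V$. From now on we identify
the edge from $v$ to $w$ with the formula
$$(a\mimp p_w)\mimp p_v .$$
Using this formula changes the goal from $p_v$ to $p_w$ and leaves behind one
copy of $a$. A search therefore follows a walk and records its length.

\begin{define}
Number the instructions $1,\ldots,m$. The \emph{encoding} of the machine
consists of the pure formul{\ae}
\begin{align*}
\eps&=a\mimp u\mimp u, &
T_\iota&=X_\iota\mimp(Y_\iota\mimp q)\mimp t,\\
U_v&=u\mimp(u\mimp p_v)\mimp p_v, &
T&=Z\mimp(K\mimp q)\mimp t,\\
K&=(a^{|Z|}\mimp p_0)\mimp p_0, &
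D&=T^{m-1}\mimp t\mimp r,
\end{align*}
$$G=\ell_0\mimp\eps\mimp T_1\mimp\cdots\mimp T_m\mimp D\mimp r,$$
and the bunch
$$B=\bigl(U_0\mimp(G\to q)\bigr)\,;\,\bigl(U_f\mimp q\bigr).$$
For a graph $H$, we write $H^\sharp$ for $H+\eps^{|H|}$.
\end{define}

The formul{\ae} $U_v$ perform the tests in (G1). The loop body $G$ supplies one
copy of every instruction, and $D$ disposes of all but one of them.

To analyse the encoding, we use a goal-directed calculus. Its sequents are
$\Delta\der\phi$, where $\phi$ is pure and $\Delta$ is a multiset of pure
formul{\ae} and copies of a marker $\theta$. The marker stands for $B$ and has
no head. The rules are as follows, with $p$ atomic and $n\ge0$:
\begin{gather*}
\rl{Abs}{\Delta,\phi\der\psi}{\Delta\der\phi\mimp\psi}\qquad
\rl{App}{\Delta_1\der\phi_1\quad\cdots\quad\Delta_n\der\phi_n}
  {\Delta_1,\ldots,\Delta_n,\ \phi_1\mimp\cdots\mimp\phi_n\mimp p\der p}\\[1ex]
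\rl{Step}{\Delta\der U_0\quad\theta,\Delta\der G}{\theta,\Delta\der q}\qquad
\rl{Stop}{\Delta\der U_f}{\theta,\Delta\der q}
\end{gather*}
Note that a sequent with a compound goal can be derived only by Abs.

\begin{lemma}\label{lem:goal}
For any graph $H$, the sequent $B,H^\sharp\vdash q$ is provable in \LBI\ iff
$\theta,H^\sharp\der q$ is derivable. If it is unprovable, it fails in a
discrete model on some $\N^d$ in which no atom holds at $0$.
\end{lemma}

\begin{proof}
Read $\theta$ as $B$. Then Abs is $\mimp$R, and App consists of an axiom and
$n$ instances of $\mimp$L. Stop follows by W and $\mimp$L. Step is the
derivation~(\ref{eq:loop}) with $\Sigma=(B,\Delta)$, using W to select the
first component of the second copy of $B$. Hence derivability implies
provability.

For the converse, let $F$ be the finite set of subformul{\ae} of $U_0$, $U_f$,
$G$ and the edges. Take the discrete model on the finite multisets over
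$F\cup\{\theta\}$, with $\sem p=\{\Delta:\Delta\der p\}$. No atom holds at the
empty multiset. For $\phi\in F$ we claim that
$$\mbox{(a) }\{\phi\}\in\sem\phi,\qquad
  \mbox{(b) }\Delta\in\sem\phi\mbox{ implies }\Delta\der\phi .$$
Write $\phi=\phi_1\mimp\cdots\mimp\phi_n\mimp p$ and use induction on $|\phi|$.
Part (a) follows from (b) for the $\phi_i$, by App. For (b), part (a) for the
$\phi_i$ gives $\Delta,\phi_1,\ldots,\phi_n\der p$, and we apply Abs.

By (b), Step and Stop, we have $\{\theta\}\in\sem B$. So the multiset
$\theta,H^\sharp$ belongs to $\sem{B,H^\sharp}$. If $\theta,H^\sharp\der q$ is
not derivable, that multiset does not belong to $\sem q$, and the sequent
fails.
\end{proof}

Call a multiset \emph{tame} if each of its members whose head is $a$, $u$ or
some $p_v$ is an edge or is $\eps$. It may contain $\theta$, and formul{\ae}
with other heads.

\begin{lemma}\label{lem:tame}
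Let $\Delta$ be tame.
\begin{itemize}
\item[\rm(i)] For an edge $e$, we have $\Delta\der e$ iff $\Delta=\{e\}$.
\item[\rm(ii)] $\Delta\der K$ iff $\Delta$ is a trail from $0$ to $0$ with
$|Z|$ edges.
\item[\rm(iii)] $\Delta\der U_v$ iff $\Delta=H^\sharp$ for a trail $H$ from $v$
to $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a multiset in which every formula with a head of the form $p_v$
is an edge, and let $\xi=\phi_1\mimp\cdots\mimp\phi_n\mimp p_w$ be a pure
formula other than an edge. A derivation of $\Sigma,\xi\der p_v$ ends with App.
Either it uses $\xi$, and $v=w$; or it uses an edge $e$ from $v$ to some $v'$,
and its premiss comes from $\Sigma-e,\,a,\,\xi\der p_{v'}$. Induction on the
number of edges gives:
\begin{itemize}
\item[$(\ast)$] $\Sigma,\xi\der p_v$ iff $\Sigma=H+\Sigma'$, where $H$ is a trail
from $v$ to $w$ and $\Sigma'+a^{|H|}$ can be divided into $n$ parts deriving
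$\phi_1,\ldots,\phi_n$ respectively.
\end{itemize}

Now let $\Delta'$ be tame. A submultiset of $\Delta',a^l,u$ derives $a$ iff it
is $\{a\}$, because nothing else has head $a$. Consequently
$\Delta',a^l,u\der u$ iff $\Delta'=\eps^l$. Indeed, the last rule either uses
$u$, in which case nothing else is present, or uses $\eps$, in which case its
first premiss takes exactly one $a$ and induction applies to the second.

Parts (i) and (ii) follow from $(\ast)$ with $\Sigma=\Delta$, taking
$\xi=a\mimp p_w$ and $\xi=a^{|Z|}\mimp p_0$ respectively. Part (iii) follows
with $\Sigma=(\Delta,u)$ and $\xi=u\mimp p_v$.
\end{proof}

The next lemma says that $G$ behaves as a disjunction over the instructions.
The point is that every $T_\iota$ derives the same formula $T$, and cannot
consume any other resource in doing so.

\begin{lemma}\label{lem:round}
Let $\Delta$ consist of edges and copies of $\eps$ and $\theta$, and put
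$\Delta^+=\Delta+\ell_0+\eps$. Then $\Delta\der G$ iff there is an instruction
$\iota$ such that $X_\iota$ is contained in $\Delta^+$ and
$$\Delta^+-X_\iota+Y_\iota\der q .$$
Moreover, every derivation of $\Delta\der G$ has a subderivation of such a
sequent.
\end{lemma}

\begin{proof}
Let $\Sigma$ be tame and contain no formula with head $t$. A derivation of
$\Sigma,T_\iota\der t$ must end by using $T_\iota$. By
Lemma~\ref{lem:tame}(i), the premisses whose goals are edges take exactly
$X_\iota$. Thus
\begin{equation}\label{eq:fire}
\Sigma,T_\iota\der t\quad\mbox{iff}\quad
X_\iota\mbox{ is contained in }\Sigma\mbox{ and }\Sigma-X_\iota+Y_\iota\der q,
\end{equation}
and a derivation of the former sequent contains one of the latter.

We claim that, for a submultiset $\Sigma$ of $\Delta^+$,
\begin{equation}\label{eq:dispose}
\Sigma,T_\iota\der T\quad\mbox{iff}\quad\Sigma\mbox{ is empty.}
\end{equation}
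By Abs and (\ref{eq:fire}), the left-hand side is equivalent to
$$\Sigma+Z-X_\iota+Y_\iota,\ K\mimp q\ \der\ q .$$
This cannot be inferred by Step or Stop, since by Lemma~\ref{lem:tame}(iii) no
tame multiset containing $K\mimp q$ derives any $U_v$. It is therefore
equivalent to $\Sigma+Z-X_\iota+Y_\iota\der K$. By Lemma~\ref{lem:tame}(ii) and
(G3), this holds exactly when $\Sigma$ is empty.

Finally, $\Delta\der G$ comes only from $\Delta^+,T_1,\ldots,T_m,D\der r$, and
this comes only from App using $D$. The multiset $\Delta^+,T_1,\ldots,T_m$ is
then divided into $m$ parts, of which one derives $t$ and the others derive
$T$. Every part needs a formula with head $t$, so every part receives exactly
one $T_\iota$. By (\ref{eq:dispose}), the premisses with goal $T$ are derivable
exactly when the whole of $\Delta^+$ goes to the premiss with goal $t$. Now
apply (\ref{eq:fire}) to that premiss.
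\end{proof}

\begin{prop}[soundness and completeness of the encoding]\label{prop:enc}
Let $H$ be a graph for $(s,\vec n)$. Then $B,H^\sharp\vdash q$ is provable iff
$(s,\vec n)$ is accepted.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:goal}, we may consider $\theta,H^\sharp\der q$ instead. For
soundness, we use induction on its derivation. No member of $H^\sharp$ has head
$q$, so there are two possibilities for the last rule.
\begin{itemize}
\item[Stop:] Here $H^\sharp\der U_f$. By Lemma~\ref{lem:tame}(iii) and (G1),
the configuration is legal and $s=f$.
\item[Step:] Here $H^\sharp\der U_0$, so the configuration is legal, and
$\theta,H^\sharp\der G$. Lemma~\ref{lem:round} gives a subderivation of
$\theta,H',\eps^{|H|+1}\der q$, where $H'=H+\ell_0-X_\iota+Y_\iota$. We have
$|H'|=|H|+1$, and by (G2) $H'$ is a graph for a successor of $(s,\vec n)$. That
successor is accepted by the induction hypothesis.
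\end{itemize}
For completeness, we use induction on an accepting run. If it has no steps,
(G1) and Lemma~\ref{lem:tame}(iii) give the premiss of Stop. Otherwise they
give the first premiss of Step. The second follows from the induction
hypothesis, (G2) and Lemma~\ref{lem:round}.
\end{proof}

Taking $H=C_{s_0}+\ell_1^{\,n}$, we obtain our first theorem.

\begin{theorem}\label{thm:one}
For every recursively enumerable $S\subseteq\N$ there are pure formul{\ae}
$U,U',G,\alpha,\beta$ and a multiset $\Delta$ of pure formul{\ae} such that
$$\bigl(U\mimp(G\to q)\ ;\ U'\mimp q\bigr),\ \Delta,\ \alpha^n,\ \beta^n\ \vdash\ q$$
is provable iff $n\in S$. Hence provability is $\Sigma^0_1$-complete for
sequents with no constants, one semicolon, one occurrence of $\to$, and
otherwise no connective but $\mimp$.
\end{theorem}

\section{One atom}\label{sec:atom}

If we allow further occurrences of $\to$, we can manage with a single atom. We
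store the values of all the atoms as layers of one set, and recover them by
implications.

\begin{lemma}\label{lem:atom}
For each $h\ge1$ there are formul{\ae} $\gamma_1,\ldots,\gamma_h$, built from one
atom $p$ by $\to$ and $\mimp$, with the following property. For any sets
$V_1,\ldots,V_h\subseteq\N^d\setminus\{0\}$, there is a discrete model on
$\N^d\times\Z$ in which $\sem{\gamma_i}=V_i\times\Z$ for every $i$.
\end{lemma}

\begin{proof}
Put $M=\N^d\times\Z$ and $L=(\N^d\setminus\{0\})\times\{0\}$, and interpret $p$ by
$$P=\{(0,1)\}\ \cup\ L\ \cup\ \bigcup_{i=1}^h V_i\times\{-i\}.$$
We define a succession of sets from $P$, by expressions which do not depend on
the $V_i$.

We have $P\to P=M$ and $M\mimp P=\emptyset$. In a discrete model $\to$ is
Boolean implication, so all the Boolean operations are now available. So is
$$Y\ominus X=M\setminus\bigl(X\mimp(M\setminus Y)\bigr)
 =\{y: y+x\in Y\mbox{ for some }x\in X\}.$$

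Next, $P\mimp P=\{(0,0)\}$. For suppose that $(x,j)+P\subseteq P$. The second
coordinates of $P$ form a finite non-empty set, so $j=0$. Then $(x,1)\in P$, so
$x=0$. It follows that
$$R=(P\mimp P)\ominus M=\{0\}\times\Z,\qquad P\cap R=\{(0,1)\}.$$
Thus the operation $\sigma X=(P\cap R)\mimp X$ moves a set down by one layer.
Finally,
$$L=(P\setminus R)\setminus\bigcup_{j=1}^h\sigma^jP,\qquad
P\cap\sigma^iL=V_i\times\{-i\},\qquad
(P\cap\sigma^iL)\ominus R=V_i\times\Z .$$
The last expression gives $\gamma_i$.
\end{proof}

\begin{theorem}\label{thm:atom}
The set of theorems of \BI\ built from one atom by $\to$ and $\mimp$ is
$\Sigma^0_1$-complete. Equivalently, so is type inhabitation in the
$\alpha\lambda$-calculus with one base type and only its two function types.
\end{theorem}

\begin{proof}
Take a machine for a $\Sigma^0_1$-complete set $S$, and let
$$\Phi_n=\bigl(U_0\mimp(G\to q)\bigr)\to(U_f\mimp q)\to
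  \bigl((C_{s_0}+\ell_1^{\,n})^\sharp\mimp q\bigr).$$
Let $\Psi_n$ result from substituting $\gamma_1,\ldots,\gamma_h$ for the $h$
atoms of the encoding. If $n\in S$, then $\Phi_n$ is a theorem by
Proposition~\ref{prop:enc}, and so is its instance $\Psi_n$.

If $n\notin S$, then by Proposition~\ref{prop:enc} and Lemma~\ref{lem:goal},
$\Phi_n$ is false at some point of a discrete model on $\N^d$ in which the atoms
have values $V_i\subseteq\N^d\setminus\{0\}$. The map $X\mapsto X\times\Z$
preserves $\to$ and $\mimp$. So in the model of Lemma~\ref{lem:atom} we have
$\sem{\Psi_n}=\sem{\Phi_n}\times\Z$, and $\Psi_n$ is not a theorem.

The types inhabited by closed $\alpha\lambda$-terms are exactly the theorems
\cite{OP99,Pym02}, which gives the second statement.
\end{proof}

\section{Polarities}\label{sec:pol}

We now look for conditions under which search can be bounded. The quantity to
control is the amount of material that can be present multiplicatively at one
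time.

\begin{define}
The \emph{width} of a bunch is given by
$$w(\phi)=|\phi|,\quad w(\emptyset_m)=0,\quad
w(\Gamma,\Delta)=w(\Gamma)+w(\Delta),\quad
w(\Gamma;\Delta)=\max(w(\Gamma),w(\Delta)).$$
The width of a proof is the greatest width of an antecedent in it.
\end{define}

\begin{lemma}\label{lem:finite}
There is a terminating algorithm which, given a sequent and a number $\kappa$,
accepts if the sequent has a proof of width at most $\kappa$, and rejects if it
has no proof.
\end{lemma}

\begin{proof}
Consider bunches of subformul{\ae} of the sequent. Let $\approx$ be the
congruence generated by $\equiv$ and $(\Delta;\Delta)\approx\Delta$. It
preserves width and, by E, W and C, provability. We normalize a bunch from the
leaves by merging nested occurrences of the same constructor, deleting
$\emptyset_m$ under commas, deleting repetitions under semicolons, and
suppressing nodes with one child; a comma with no children becomes
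$\emptyset_m$. Children are regarded as unordered. The generating equations do
not change the result, so this decides $\approx$.

A bunch of width $0$ normalizes to $\emptyset_m$. Hence a comma of width at most
$\kappa$ in a normal form has at most $\kappa$ children, each of width less than
$\kappa$. The children of a semicolon are distinct, and are leaves or commas.
By induction on $\kappa$, there are finitely many classes of width at most
$\kappa$, and we can list them. Identifying all wider bunches with a single
element $\infty$, we obtain a finite computable algebra $\mathcal B$ with two
operations.

A context $\Gamma(-)$ induces a map on $\mathcal B$. These maps are the
composites, including the identity, of the maps $b\mapsto(b,c)$ and
$b\mapsto(b;c)$, so they too can be listed. Instances of E become trivial in
$\mathcal B$. An instance of any other rule is determined by at most one
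context, at most two bunches, and some formul{\ae}. We can therefore compute
the finite set of images in $\mathcal B$ of rule instances. Discard those whose
conclusion or premisses have antecedent $\infty$, and generate the least set of
sequents closed under the rest. Everything generated is provable, and every
sequent in a proof of width at most $\kappa$ is generated.
\end{proof}

\begin{prop}[bounds on width]\label{prop:width}
Let $N$ be the sum of the sizes of the formul{\ae} in a sequent. Every proof of
the sequent has width at most
\begin{itemize}
\item[\rm(a)] $N$, if it has no positive $\mimp$;
\item[\rm(b)] $N$, if it has no negative $\to$;
\item[\rm(c)] $N^2+2N$, if it has no negative $\mimp$ and no negative $I$.
\end{itemize}
\end{prop}

\begin{proof}
We read all rules from conclusion to premisses.

(a) The rule $\mimp$R does not occur. The only other rule which can increase
width is $\to$R. It changes $w(\Gamma)$ to $\max(w(\Gamma),|\phi|)$, and
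$|\phi|\le N$.

(b) The rule $\to$L does not occur, and no other rule increases the quantity
$w(\Gamma)+|\chi|$ of a sequent $\Gamma\vdash\chi$. For the left premiss of
$\mimp$L, this is because $w(\Delta)+|\phi|\le w(\Delta,\phi\mimp\psi)$.

(c) The rules $\mimp$L and $I$L do not occur. Here $\mimp$R may widen the
antecedent and $\to$L may then restore a large goal, so we must control the
width of the sub-bunch in which $\to$L is applied. We give each bunch four more
values in $\N\cup\{-\infty\}$:
{\small
$$\begin{array}{c|cccc}
 & z & x & \hat z & \hat x\\ \hline
\phi & -\infty & N|\phi| & 0 & (N+1)|\phi|\\
\emptyset_m & 0 & -\infty & 0 & -\infty\\
\Gamma_1,\Gamma_2 & z_1+z_2 & \max(x_1+z_2,\,z_1+x_2) & \hat z_1+\hat z_2 &
   \max(\hat x_1+\hat z_2,\,\hat z_1+\hat x_2)\\
\Gamma_1;\Gamma_2 & \max(z_1,z_2) & \max(x_1,x_2) &
   \max(\hat z_1,\hat z_2,\,w+z) & \max(\hat x_1,\hat x_2,\,w+x)
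\end{array}$$}
Subscripts refer to $\Gamma_1$ and $\Gamma_2$, and in the last row $w,z,x$ are
the values of the whole bunch. Informally, $z$ records whether the structural
rules can reduce the bunch to $\emptyset_m$, and $x$ measures the largest
formula to which they can reduce it.

Induction on bunches gives $z\le0$, $x\le N^2$, and
\begin{equation}\label{eq:vals}
\max(0,\,w+z)\le\hat z\le w,\qquad w+x\le\hat x\le w+N^2 .
\end{equation}
All five values are invariant under $\equiv$. Indeed, however it is bracketed, a
comma of several bunches has $x=\max_i(x_i+\sum_{j\ne i}z_j)$, and likewise
with hats; a semicolon of several has $\hat z=\max(\max_i\hat z_i,\,w+z)$, and
likewise for $\hat x$; and $\emptyset_m$ is neutral for the comma. By
(\ref{eq:vals}), $\Delta;\Delta$ has the same values as $\Delta$. Both
constructors are monotone in the five values, and $w,\hat z,\hat x$ are no
larger for a sub-bunch than for the whole.

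Put $\kappa=N^2+2N$. We show that every sequent $\Gamma\vdash\chi$ of the proof
satisfies
\begin{equation}\label{eq:inv}
\hat z(\Gamma)\le N,\qquad \hat x(\Gamma)\le\kappa,\qquad
w(\Gamma)+N|\chi|\le\kappa .
\end{equation}
The endsequent does so by (\ref{eq:vals}). The rules E, W, C, $*$L, $\land$L and
$\lor$L, and the right premiss of $\to$L, replace a sub-bunch by one whose five
values are no larger. The rules $*$R, $\land$R and $\lor$R pass to a sub-bunch
and a smaller goal. Three cases remain.
\begin{itemize}
\item[$\to$L:] For the left premiss $\Delta\vdash\phi$, the first two bounds are
inherited. Also
$$w(\Delta)+N|\phi|\le(w+x)(\Delta;\phi\to\psi)
 \le\hat x(\Delta;\phi\to\psi)\le\kappa .$$
\item[$\mimp$R:] For $\Gamma,\phi\vdash\psi$, the value $\hat z$ is unchanged,
and the new $\hat x$ is
$\max(\hat x(\Gamma),\,\hat z(\Gamma)+(N+1)|\phi|)\le\kappa$. The third bound
follows from $|\phi|+N|\psi|\le N|\phi\mimp\psi|$.
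\item[$\to$R:] For $\Gamma;\phi\vdash\psi$, the third bound follows in the same
way. If $|\phi|\ge w(\Gamma)$, the new width is at most $N$, and
(\ref{eq:vals}) gives the other two. Otherwise $w$ and $z$ are unchanged, and
hence so is $\hat z$. The new $\hat x$ is then
$\max(\hat x(\Gamma),\,w(\Gamma)+N|\phi|)$, which is at most $\kappa$ by
(\ref{eq:inv}) for the conclusion.\qedhere
\end{itemize}
\end{proof}

A \emph{fragment} consists of all the sequents whose formul{\ae} use only a
given set of connectives and constants. A \emph{signed fragment} also specifies
the polarities with which each of these may occur. In neither case is the shape
of bunches restricted.

\begin{theorem}\label{thm:class}
A fragment of \BI\ is undecidable iff it contains both $\to$ and $\mimp$. A
signed fragment without negative $I$ is undecidable iff it admits negative
$\to$, positive $\mimp$ and negative $\mimp$.
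\end{theorem}

\begin{proof}
A fragment or signed fragment meeting the stated condition contains the
sequents of Theorem~\ref{thm:one}. Any other falls under
Proposition~\ref{prop:width}, and is decidable by Lemma~\ref{lem:finite}. For
the first statement only parts (a) and (b) are needed, so $I$ is unrestricted
there.
\end{proof}

The reference to $I$ in part (c) cannot be removed. A resource which entails
$I$ can be ignored, and this gives another way to keep a hypothesis available
while the context grows.

\begin{prop}[the effect of the unit]\label{prop:unit}
Provability is undecidable for sequents without negative $\mimp$.
\end{prop}

\begin{proof}
Given a machine, take atoms $b$, $c$, $a_1,\ldots,a_k$, and $y_s,q_s$ for
$s\in Q$. Put $A_i=a_i\land((\top*c)\to I)$. Let $\Theta$ be the conjunction of
$b$ and the clauses
$$(b*c)\to y_s,\qquad (a_i*y_s)\to y_s\quad(i\in\Lambda_s),\qquad y_f\to q_f,$$
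$$y_s\to\bigl(a_i*(A_j\mimp q_{s'})\bigr)\to q_s
\qquad\mbox{for each instruction }(s,i,j,s'),$$
where ``$a_0\,*$'' and ``$A_0\mimp$'' are to be omitted. Let $\Gamma_{\vec n}$ be
$\Theta,\,I\land c,\,A_1^{n_1},\ldots,A_k^{n_k}$. The sequent
$\Gamma_{\vec n}\vdash q_s$ has no negative $\mimp$. We show that it is provable
iff $(s,\vec n)$ is accepted.

For soundness, take $M=\N^k\times\N$ and $J=\emptyset$, and call the second
coordinate the \emph{level}. Let $x\sqsubseteq x'$ when $x=x'$ or $x'$ has
strictly greater level. Interpret $b$, $c$ and $a_i$ by ${\uparrow}(0,0)$,
${\uparrow}(0,1)$ and ${\uparrow}(e_i,0)$. Let $y_s$ and $q_s$ be false at level
$0$ and true above level $1$. At $(\vec n,1)$, let them hold when $(s,\vec n)$
is legal and accepted, respectively. Since $I$ holds at every positive level,
$\sem{A_i}=\sem{a_i}$.

Every clause holds everywhere. At level $0$ its first hypothesis is false, and
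above level $1$ its conclusion is true. At level $1$, the formula $b*c$ holds
only at $(0,1)$. If $\chi$ is false at level $0$, as $y_s$, $q_{s'}$ and
$A_j\mimp q_{s'}$ are, then $a_i*\chi$ holds at $(\vec n,1)$ only if
$\vec n\ge e_i$ and $\chi$ holds at $(\vec n-e_i,1)$. So at level $1$ the clauses
follow from the definitions of legality and acceptance. Hence $(\vec n,1)$
satisfies $\Gamma_{\vec n}$, and provability implies acceptance.

For completeness, put $F=I\land(\top*c)$. Then $I\land c\vdash F$. Also $F*A_i$
entails both $A_i$ and $\top*c$, and so entails $F$. It follows that
$\Gamma_{\vec n}$ entails $\Theta*F$, and hence $\Theta$, for every $\vec n$.
Thus the clauses are always available. The first two give
$\Gamma_{\vec n}\vdash y_s$ for legal configurations, by induction on
$\sum_i n_i$. The others give $\Gamma_{\vec n}\vdash q_s$ for accepted ones, by
induction on the run.
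\end{proof}

\section{Search without multiplicative implication}\label{sec:pspace}

The algorithm of Lemma~\ref{lem:finite} is far from practical. We can do much
better for sequents with no $\mimp$, no negative $I$ and no $\emptyset_m$,
although $*$ and the intuitionistic connectives may be nested in them at will.

By moving its antecedent to the right, we may suppose that such a sequent is
$\top\vdash G_0$. Put $N=|G_0|$. In this section $D$ ranges over the negative
subformul{\ae} of $G_0$ and $G$ over the positive ones. For a set $L$ of negative
subformul{\ae}, let $\Cl(L)$ be its closure under taking conjuncts, disjuncts
and the consequents of implications. We replace bunches by trees which record
what is known of a resource and how it may be divided.

\begin{define}
A \emph{cell} $c$ consists, inductively, of
\begin{itemize}
\item a \emph{label} $L(c)$, which is a set of negative subformul{\ae};
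\item for each $D_1*D_2\in L(c)$, a multiset $\{c_1,c_2\}$ of plain cells with
$D_i\in L(c_i)\subseteq\Cl(\{D_i\})$;
\item optionally a \emph{base}, which is a finite multiset of plain cells of
size other than $1$.
\end{itemize}
A cell is \emph{plain} if it has no base. The multisets in the last two items
are its \emph{splittings}; their members, the members of their splittings, and
so on, are its \emph{descendants}.

A cell $c'$ \emph{extends} $c$ if $L(c')\supseteq L(c)$, the two have the same
splitting for each product in $L(c)$, and they have the same base or none. It is
a \emph{$D$-extension} if, in addition,
$D\in L(c')\subseteq\Cl(L(c)\cup\{D\})$.
\end{define}

Let $o$ be the plain cell with empty label. The cells $c_i$ permitted above are
just its $D_i$-extensions.

A \emph{world} is a finite multiset of cells. It is \emph{proper} if it is a
singleton or all its members are plain. Its \emph{refinements} are obtained by
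replacing a cell by one of its splittings, zero or more times. Refinements and
submultisets of proper worlds are proper. For a proper world $X$, let $c_X$ be
its member if it is a singleton, and otherwise the cell with empty label and
base $X$.

\begin{define}
For proper $X$, we define $X\Vdash G$ recursively. The connectives
$\top,\bot,\land,\lor$ are evaluated by their truth tables, and
\begin{itemize}
\item $X\Vdash p$ iff $p\in L(c_X)$;
\item $X\Vdash I$ iff the empty world is a refinement of $X$;
\item $X\Vdash G_1*G_2$ iff some refinement of $X$ is $X_1+X_2$, with
$X_1\Vdash G_1$ and $X_2\Vdash G_2$;
\item if $D\in L(c_X)$, then $X\Vdash D\to G$ iff $X\Vdash G$;
\item if $D\notin L(c_X)$, then $X\Vdash D\to G$ iff $\{c\}\Vdash G$ for every
closed $D$-extension $c$ of $c_X$.
\end{itemize}
A cell is \emph{closed} if it and all its descendants satisfy the following
conditions on a cell $c$: the label $L(c)$ does not contain $\bot$; it contains
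both conjuncts of each of its conjunctions; it contains a disjunct of each of
its disjunctions; and it contains $D$ whenever it contains $G\to D$ and
$\{c\}\Vdash G$.
\end{define}

\begin{lemma}\label{lem:rec}
This recursion terminates, and $\{o\}\Vdash G_0$ can be evaluated in space
polynomial in $N$.
\end{lemma}

\begin{proof}
The \emph{depth} of a formula is its greatest nesting of $*$. To a call
$X\Vdash G$ we assign the rank
$$(\rho,\ \beta,\ \rho',\ N-|L(c_X)|,\ |G|),$$
ordered lexicographically. Here $\rho'$ is the greatest depth in
$L(c_X)\cup\{G\}$; $\rho$ is defined in the same way, but includes the labels of
the descendants of $c_X$; and $\beta$ is $1$ if $c_X$ has a base and $0$
otherwise. No call increases $\rho$, and a call with the same world and a
subformula as goal has smaller rank. We check the others.
\begin{itemize}
\item[$*$:] Let $X_i\ne X$. If $X_i$ is empty, or comes from the splitting of a
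product in $L(c_X)$, then $\rho$ decreases, since every remaining formula lies
strictly inside a product that was present before. Otherwise $X_i$ comes from
the base of $c_X$. If it is a singleton, then $\beta$ decreases. If not, then
$\beta$ remains $1$, and $\rho'$ decreases to the depth of $G_i$.
\item[$\to$:] The calls are made at a $D$-extension $c$ of $c_X$, or at a
descendant of $c$ with a goal taken from its own label. At $c$, the first three
components do not increase and the fourth decreases. At a descendant reached
through a product in $L(c)$, $\rho$ decreases. At one reached through the base,
$\beta$ decreases.
\end{itemize}
The recursion therefore has depth $O(N^4)$.

The products in $\Cl(\{D\})$ occupy disjoint positions in $D$. By induction, a
$D$-extension of $o$ thus has at most $|D|$ cells, counting descendants. So each
call adds $O(N^2)$ cells to its argument, and all arguments have polynomial
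size. Their refinements, divisions and extensions can be enumerated in
polynomial space.
\end{proof}

Let $[c]$ be the conjunction of $\top$, the members of $L(c)$, and the
formul{\ae} $[Y]$ for the splittings $Y$ of $c$. Here $[Y]$ is the $*$-product of
the $[c']$ for $c'\in Y$, the empty product being $I$. Then $[c_X]$ is
equivalent to $[X]$, and $[X]\vdash[Y]$ for each refinement $Y$ of $X$.

\begin{prop}[soundness of the search]\label{prop:ssound}
Let $X$ be proper, and let all the descendants of $c_X$ be closed. If
$X\Vdash G$, then $[X]\vdash G$ is provable.
\end{prop}

\begin{proof}
We use induction on rank. The hypothesis on descendants passes to
submultisets of refinements, so every case follows at once from the right
rules, except that of $D\to G$ with $D\notin L(c_X)$. For that case, consider
the statement
\begin{itemize}
\item[$(\dagger)$] $[c]\land D'$ entails the disjunction of the $[c']$, where
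$c'$ ranges over the closed $D'$-extensions of $c$.
\end{itemize}
We prove it first for $c=o$ and every $D'$ of depth less than $\rho$, by
induction on $|D'|$, and then for $c=c_X$ and $D'=D$. The argument is the same
each time.

To \emph{add} a missing formula $E$ to a cell $c'$ is to put it in the label
and, if $E=E_1*E_2$, to supply a splitting in every possible way from closed
$E_i$-extensions of $o$. By $(\dagger)$ for the $E_i$, and the distribution of
$*$ and $\land$ over finite disjunctions, $[c']\land E$ entails the disjunction
of the formul{\ae} of the resulting cells.

Begin with the list of cells obtained by adding $D'$ to $c$. Their descendants
are closed, so a listed cell $c'$ which is not closed itself violates one of the
four conditions. If $\bot\in L(c')$, remove $c'$. Otherwise $[c']$ entails a
missing conjunct, or a disjunction with both disjuncts missing, or a missing
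consequent. In the last case we use the main induction hypothesis, which applies
because the call at $c'$ has smaller rank, as in Lemma~\ref{lem:rec}. Replace
$c'$ by the cells obtained by adding the missing formula, or each disjunct in
turn. Labels grow, so this process ends with a list of closed $D'$-extensions,
which proves $(\dagger)$.

If $X\Vdash D\to G$, the induction hypothesis gives $[c']\vdash G$ for every
closed $D$-extension $c'$ of $c_X$. By $(\dagger)$, we have
$[X]\land D\vdash G$, and so $[X]\vdash D\to G$.
\end{proof}

\begin{prop}[completeness of the search]\label{prop:scomplete}
If $G_0$ is a theorem, then $\{o\}\Vdash G_0$.
\end{prop}

\begin{proof}
Let $M$ be the monoid of worlds consisting of closed cells. Put
$Y\sqsubseteq X$ if $Y$ is obtained from $X$ by a sequence of steps, each
replacing a cell by one of its splittings or by a closed cell which it extends.
These steps preserve properness. Hence the set $J$ of improper worlds in $M$ is
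upward closed, and clearly $J+M\subseteq J$. We need two observations.
\begin{itemize}
\item[(1)] If $X$ is proper and $\{c\}\sqsubseteq X$, then $X=\{c'\}$ for an
extension $c'$ of $c$. For a world of plain cells of size other than $1$ can
never become a singleton, and every splitting is such a world.
\item[(2)] If $Y\sqsubseteq X$, then $X$ has a refinement whose members extend
those of $Y$, one for one. This follows by induction on the steps, since an
extension has all the splittings of the cell it extends.
\end{itemize}
Put $\sem p=J\cup\{\{c\}\in M:p\in L(c)\}$, which is upward closed by (1). We
prove, by simultaneous induction on formul{\ae}, that
\begin{itemize}
\item[(a)] if $c$ is closed and $D\in L(c)$, then $\{c\}\in\sem D$;
\item[(b)] if $X\in\sem G$ is proper, then $X\Vdash G$.
\end{itemize}

In (a), the constants $\bot$ and $I$ do not arise. Atoms, $\top$, $\land$ and
$\lor$ are immediate, and a product is witnessed by its splitting. For $G\to D$,
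let $\{c\}\sqsubseteq X\in\sem G$. If $X\in J$, then $X\in\sem D$. Otherwise
$X=\{c'\}$ with $G\to D\in L(c')$, by (1), and $\{c'\}\Vdash G$, by (b). Since
$c'$ is closed, $D\in L(c')$, and so $X\in\sem D$.

In (b), atoms, $\top$, $\bot$, $\land$ and $\lor$ are immediate. The cases $I$
and $*$ follow from (2) and upward closure. Let $X\in\sem{D\to G}$. If
$D\in L(c_X)$, then $X=\{c_X\}\in\sem D$ by (a), so $X\in\sem G$ and
$X\Vdash G$. Otherwise, each closed $D$-extension $c$ of $c_X$ has
$X\sqsubseteq\{c\}\in\sem D$, so $\{c\}\in\sem G$ and $\{c\}\Vdash G$.

A theorem holds at every point of this model, so (b) gives $\{o\}\Vdash G_0$.
\end{proof}

\begin{theorem}\label{thm:pspace}
Provability is PSPACE-complete for sequents of \BI\ with no $\mimp$, no negative
$I$ and no $\emptyset_m$.
\end{theorem}

\begin{proof}
Since $[o]=\top$, the upper bound follows from Lemma~\ref{lem:rec} and
Propositions~\ref{prop:ssound} and~\ref{prop:scomplete}. For the lower bound,
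\BI\ contains intuitionistic logic, and is conservative over it, as one sees by
reading $*,\mimp,I$ as $\land,\to,\top$. Intuitionistic propositional
provability is PSPACE-hard \cite{Sta79}.
\end{proof}

\section{The generality of the results}\label{sec:general}

Resource proofs in the sense of \cite{HP} are sound and complete for the bunched
sequent calculus. So, by Theorem~\ref{thm:one}, no strategy for generating and
solving their constraints can be both complete and terminating, even on sequents
with one additive implication. Nor can this be repaired by a computable limit on
Contraction. Only C increases the total size of the formul{\ae} in a sequent,
and it at most doubles it. A limit of $c$ contractions would therefore give
width at most $2^cN$, and Lemma~\ref{lem:finite} would decide provability.

The undecidability results also pass to other systems.
\begin{itemize}
\item The countermodels for Theorem~\ref{thm:atom} are discrete. Hence the
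one-atom implicational fragment is undecidable in every logic which contains
\BI\ and is sound for discrete models. Boolean \BI\ is an example.
\item Consider heaps, that is, finite partial maps on an infinite set of
locations, combined by disjoint union. Divide the locations into $d$ infinite
classes, and count the locations that a heap uses in each. This maps heaps onto
$\N^d$. Inverse images preserve classical $\to$, and they preserve $\mimp$
because every vector is realized by a heap disjoint from any given one. So
$\Phi_n$ is valid in the heap model, under all valuations, iff $n\in S$. The
undecidability of propositional separation logic \cite{BK14} thus needs only the
two implications.
\item Some non-theorem built from one atom by $\to$ and $\mimp$ is valid in
every finite \BI-algebra, since otherwise the set in Theorem~\ref{thm:atom}
would have a recursively enumerable complement.
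\end{itemize}
The decidability of the fragment without $\mimp$, by contrast, depends on the
additives being intuitionistic. With Boolean additives, $*$ alone already gives
undecidability \cite{KNSS}.

The classification by connectives is complete, but some finer questions remain.
We have not classified all the signed fragments which admit negative $I$,
negative $\to$ and positive $\mimp$ while excluding negative $\mimp$;
Proposition~\ref{prop:unit} shows that the largest is undecidable. We also leave
open whether Theorem~\ref{thm:pspace} holds with $I$ unrestricted, and whether
one atom and one additive implication suffice simultaneously.

\end{document}
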